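\documentclass[fontsize=11pt,DIV=13,paper=letter]{scrartcl}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}(2,\Z)}
\newcommand{\SL}{\mathrm{SL}(2,\Z)}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{bmatrix} #1 & #2\\ #3 & #4\end{bmatrix}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{\Large Decidability of the Half-Space Reachability Problem for $2\times 2$ integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
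\maketitle

\begin{abstract}
We prove that the half-space reachability problem is decidable for arbitrary $2\times 2$ integer matrices. That is, given such matrices $M_1,\dots,M_n$, integer vectors $u,v$ and an integer $\lambda$, one can decide whether some product $M$ of these matrices satisfies $u^TMv\ge\lambda$. This was previously known for generators of determinant $\pm1$, and it settles the last open dimension of the problem. We also prove that, for products with a prescribed nonzero determinant, every Presburger condition on the four entries is decidable.

The proofs build on the method of Potapov and Semukhin, which turns the products of bounded determinant into regular languages. We show that linear inequalities on the entries define context-free languages, and we use an invariant cone to separate the products of bounded determinant from those that behave like a machine with one register.
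\end{abstract}

\section{Introduction}

Products of matrices taken from a finite set describe the runs of weighted and probabilistic automata, of switched linear systems, and of programs with linear assignments. A basic safety question about such a system is whether a linear function of its state can ever reach a given threshold. For integer matrices it takes the following form.

\medskip
\noindent
{\bf Half-space reachability problem:} Given a finite set $F$ of $m\times m$ integer matrices, vectors $u,v\in\Z^m$ and $\lambda\in\Z$, determine whether $u^TMv\ge\lambda$ for some product $M$ of matrices from $F$.
\medskip

In this paper we show that the problem is decidable for $m=2$, with no restriction on $F$. Equivalently, threshold emptiness is decidable for integer-weighted automata with two states.

The general problem is undecidable, since it contains the emptiness problem for probabilistic automata \cite{Paz,BC,Rote}. Even for one generator it amounts to the Positivity problem for linear recurrence sequences, which is known to be decidable only in low orders \cite{OW}. For several generators, the related {\sl Mortality problem} has been known to be undecidable in dimension three since 1970 \cite{Pat}. Very recently Quartz, Shevchenko, De Sterck and Liu \cite{QSDL} proved it undecidable in dimension two. They show that one cannot decide whether $u^TMv=0$ for some product $M$ of given nonsingular $2\times2$ integer matrices. Squaring this equation shows that half-space reachability is undecidable in dimension three. So only dimension two remained, and there the corresponding question about equality is undecidable.

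Most positive results in dimension two come from representing the matrices of $\GL$ by words. This gives algorithms for membership \cite{CK}, which is NP-complete \cite{BHP}, and for vector and scalar reachability in $\SL$ \cite{PS19}. The closest predecessor of our result is due to Colcombet, Ouaknine, Semukhin and Worrell \cite{COSW}. They solved the half-space reachability problem for $F\subseteq\GL$ by showing that the condition $u^TMv\ge\lambda$ defines a regular language. To our knowledge, the problem was open for general integer matrices, even nonsingular ones.

The step from $\GL$ to nonsingular integer matrices was made for the membership problem by Potapov and Semukhin \cite{PS17}, and their idea is our starting point. The determinant of the target bounds the number of factors outside $\GL$. A finite automaton on cosets then moves these factors to one side, and what is left is a regular subset of $\GL$. This method was developed further in \cite{DPS}.

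Two obstacles appear when the target is given by inequalities. First, an inequality need not bound the determinant: if $A=\mathrm{diag}(1,2)$ and $u=v=(1,0)^T$, then $u^TA^nv=1$ for all $n$. Second, a general linear condition on the entries is not regular. For example, let
\[
U=\mat1101 \quad\text{and}\quad L=\mat1011 .
\]
The diagonal entries of $U^mLU^n$ are $m+1$ and $n+1$, so they are equal exactly when $m=n$.

We overcome the first obstacle with an invariant cone and the second with context-free grammars. The latter leads to a theorem of independent interest: for products with a given nonzero determinant, any Boolean combination of linear inequalities and congruences in the entries is decidable. This contains the decidability results for membership, vector, scalar and half-space reachability from \cite{CK,PS17,PS19,COSW} quoted above. It also covers conditions such as $u_1^TMv_1=u_2^TMv_2$.

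The sign argument that keeps our grammars finite is a two-sided version of the one in Raney's continued fraction transducers \cite{Ran}. Common invariant cones of $2\times2$ matrices were studied in \cite{RSS}. For one-register machines we rely on a theorem of Finkel, G\"oller and Haase \cite{FGH}.

\section{Preliminaries}

We write $\gen F$ for the set of all products of matrices from $F$, including the identity matrix $I$. The version of the problem with nonempty products follows by replacing $v$ with $Av$ for each $A\in F$. Vectors are columns, and $x\cdot y=x^Ty$. For a $2\times2$ matrix $B$, let $\|B\|$ be the largest absolute value of an entry, and let
\[
\ell_B(M)=\sum_{i,j}B_{ij}M_{ij}.
\]
An \emph{interval} is a set $\{n\in\Z: c\le n\le c'\}$, where $c$ and $c'$ may be infinite.

A \emph{Presburger set} is a subset of $\Z^k$ that is first-order definable in $(\Z,+,<)$. It is effectively a finite union of sets defined by conjunctions of linear inequalities and congruences. A Presburger subset of $\N^k$ is effectively semilinear \cite{GS}.

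A language is \emph{linear} if it is generated by a context-free grammar with at most one nonterminal on the right side of each rule. Linear languages are effectively closed under finite unions, intersection with regular languages, and concatenation with fixed words, and their emptiness is decidable. Let $\KK$ be linear, let $g,h$ be words, let $s,t$ be letters, and let $\Omega\subseteq\N^2$ be semilinear. Then the languages
\begin{equation}\label{eq:closure}
\bigcup_{n\ge0}g^n\KK h^n \qquad\text{and}\qquad \bigcup_{(m,n)\in\Omega}s^m\KK t^n
\end{equation}
are effectively linear. For the second one, use a rule $Z\to s^pZt^q$ for each period $(p,q)$ of a linear component of $\Omega$.

Let $\Sigma=\{X,N,S,R\}$, and let $\phi:\Sigma^*\to\GL$ be the surjective morphism with
\[
\phi(X)=-I,\quad \phi(N)=\mat100{-1},\quad \phi(S)=\mat0{-1}10,\quad \phi(R)=\mat0{-1}11 .
\]
The image of a regular language is called a \emph{regular subset} of $\GL$. A word is \emph{canonical} if it equals $N^\delta X^\gamma z$, where $\delta,\gamma\in\{0,1\}$ and $z\in\{S,R\}^*$ has no factor $SS$ or $RRR$.

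\begin{proposition}[\cite{PS17}]\label{prop:can}
Given a regular language over $\Sigma$, one can compute a regular language of canonical words with the same image under $\phi$.
\end{proposition}

An \emph{affine register machine} is a finite directed graph whose edges are labelled by maps $t\mapsto\alpha t+\beta$ with $\alpha,\beta\in\Z$. A configuration is a pair consisting of a vertex and an integer. A move follows an edge and applies its label to the integer.

\begin{proposition}[\cite{FGH}]\label{prop:reg}
It is decidable whether a given configuration of an affine register machine is reachable from another given configuration.
\end{proposition}

Finally, we use Tarski's theorem \cite{Tar}: the first-order theory of the ordered field $\R$ is decidable, and a real algebraic point can be computed in every nonempty set definable without parameters.

\section{Main result}

Our main result is Theorem \ref{thm:half}. Its proof uses Theorem \ref{thm:pres}.

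\begin{theorem}\label{thm:half}
There is an algorithm which, given a finite set $F\subseteq\Z^{2\times2}$, vectors $u,v\in\Z^2$ and $\la\!\!\!\!\phantom{.}$
\end{theorem}
\end{document}
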